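\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{{\sc Polynomially Many Sweeping Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A line moves across $n$ points in general position in the plane, turning as it
goes, and meets each point once. In how many orders can it meet them?
For points in convex position the answer is $n2^{n-2}$. Kyn\v{c}l and Soukup
constructed sets with only $2^{O(\log^2 n)}$ orders and asked whether
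polynomially many is possible. We show that it is: the minimum is at least
$2n^2-O(n)$ and at most $n^3/6+O(n^2)$. We also prove that the minimum is
polynomial in every fixed dimension.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $P$ be a set of $n$ points in the plane in \emph{general position}, that is,
with no three on a line. Start with a line that has all of $P$ on one side.
Translate and rotate it continuously until all of $P$ is on the other side, so
that it crosses the points one at a time and each exactly once. The order of the
crossings is a \emph{sweeping sequence} of $P$. Points in convex position have
$n2^{n-2}$ sweeping sequences. How few can a set of $n$ points have?

\paragraph{Definitions.}
A subset $S\subseteq P$ is \emph{separable} if some line strictly separates it
from $P\setminus S$; this includes $\emptyset$ and $P$. An ordering of $P$ is a
sweeping sequence exactly when all its prefixes are
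separable~\cite[Prop.~3]{KS26}, and we take this as the definition.
An ordering is a \emph{peeling sequence} if each point is a vertex of the convex
hull of itself and the later points. It is a \emph{shelling sequence} if both it
and its reverse are peeling sequences. Every sweeping sequence is a shelling
sequence. Let $\sw(P)$ and $\sh(P)$ count the sweeping and shelling sequences
of $P$, and let $\sw(n)$ and $\sh(n)$ be their minima over all $n$-point sets in
general position.

Kyn\v{c}l and Soukup~\cite{KS26} recently showed that
\[ n^2-n\le \sw(n)\le \sh(n)\le 2^{O(\log^2 n)}. \]
They left open whether there are arbitrarily large sets with polynomially many
sweeping sequences. Here we answer this question in the affirmative, for shelling
sequences as well.

The definitions carry over to $\RR^d$, with hyperplanes in place of lines.
General position then means that any $d+1$ or fewer points are affinely
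independent. We denote the two minima by $\sw_d(n)$ and $\sh_d(n)$. We know of no
earlier subexponential upper bound on either of them for $d\ge3$.

\paragraph{Our results.}
An explicit set and a short argument already settle the question.

\begin{theorem} \label{thm:simple}
For every $n\ge3$, the points $p_j=(-3)^{-j}(1,j)$, $1\le j\le n$, are in general
position and have at most $n^7$ shelling sequences.
\end{theorem}

A second analysis gives the exact count for this set. The same tool improves the
lower bound by a factor of about two.

\begin{theorem} \label{thm:main}
For every $n\ge3$,
\[ 2n^2-8n+12\le\sw(n)\le\sh(n)\le
n(n-1)+\binom{n-2}{3}+\left\lfloor\frac{(n-3)^2}{4}\right\rfloor . \]
The right-hand side is the exact number of sweeping sequences, and of shelling
sequences, of the set in Theorem~\ref{thm:simple}.
\end{theorem}

A \emph{cutpath} of a line arrangement is a sequence of adjacent cells that leads
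from the top cell to the bottom cell and crosses each line once.

\begin{corollary} \label{cor:cutpaths}
There are simple arrangements of $n$ lines with at most $n^3/6+O(n^2)$ cutpaths.
\end{corollary}

In higher dimensions we use a different, recursive construction.

\begin{theorem} \label{thm:d-dim}
For every $d\ge2$ there is a constant $c_d$ such that
$\sw_d(n)\le\sh_d(n)\le n^{c_d}$ for all $n\ge2$.
\end{theorem}

\begin{corollary} \label{cor:d-dim}
For all $n>d\ge2$ there are a zonotope in $\RR^{d+1}$ with $n$ generators, any
$d+1$ of them linearly independent, and a linear function that is nonconstant on
every edge, such that at most $n^{c_d}$ monotone edge paths join the lowest vertex
to the highest one.
\end{corollary}

Our proof gives a very large value of $c_d$. The minimum is
$\Omega(n^{2d-2})$ by a classical count, recalled in Section~\ref{sec:d-dim}.

\paragraph{Related work.}
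Peeling sequences were introduced by Dumitrescu~\cite{Du22}. Every planar set has
$\Omega(3^n)$ of them, and Dumitrescu and T\'oth~\cite{DT22} constructed sets with
at most $12.29^n/100$. The base has since been lowered~\cite{HJM26,Si26}.

Our upper bound proofs have parallels with two ideas from~\cite{DT22}. The first is to build the set
from tiny or flat blocks, so that points on rays surrounding the origin hide
everything further in and force the order of removal. The second is to record only
a \emph{simplified sequence} of labels and then to bound the number of ways of
expanding it. For peeling sequences the first idea loses its grip when a ray is
exhausted. A shelling sequence must work in both directions, and we arrange for
the two directions together to force the order of almost all points.

The closest earlier construction is the \emph{double-jet} of Kyn\v{c}l and
Soukup~\cite{KS26}. It consists of about $\log_2 n$ convex layers of halving
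sizes, placed further and further out on alternate sides of the origin. Our planar
set also alternates sides, but does so after every point.

Cutpaths go back to Knuth~\cite{Kn92}; their maximum number is used in counting
pseudoline arrangements~\cite{FV11}. Sweeping sequences in $\RR^d$ are studied as
\emph{pseudo-sweeps} by Padrol and Philippe~\cite{PP24}, and they correspond to
monotone paths on zonotopes. The chains in Lemma~\ref{lem:chains} below are close
relatives of the cellular strings of Billera, Kapranov and
Sturmfels~\cite{BKS94}.

Section~\ref{sec:prelim} contains the planar lower bound, and
Section~\ref{sec:main} completes the proofs of Theorems~\ref{thm:simple}
and~\ref{thm:main}. Theorem~\ref{thm:d-dim} is proved in Section~\ref{sec:d-dim},
which can be read independently. Section~\ref{sec:remarks} lists what remains
open.

\section{Lower bound and small values of $n$} \label{sec:prelim}

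The two bounds of Theorem~\ref{thm:main} coincide for $3\le n\le6$, which gives
the first few values.

\begin{proposition} \label{prop:small}
For $n=3,4,5,6$, both $\sw(n)$ and $\sh(n)$ equal $6,12,22,36$, respectively.
\end{proposition}

Let $P$ be a planar set of $n\ge3$ points in general position. A closed halfplane
is \emph{spanned} if its boundary contains two points of $P$. There are $n(n-1)$
spanned halfplanes. For each such $H$, let $H^-$ be the set of points of $P$ in the
interior of $H$, and let $H^+=P\cap H$. Both sets are separable. Write $H\prec G$
if $H^+\subseteq G^-$. A \emph{chain} is a sequence $H_1\prec\dots\prec H_t$ with
$t\ge1$.

\begin{lemma} \label{lem:chains}
The number of sweeping sequences of $P$ equals the number of chains.
\end{lemma}
\begin{proof}
For a separable set $S$, let $C_S$ be the cone of affine functions on $\RR^2$ that
are nonnegative on $S$ and nonpositive on $P\setminus S$. This is a pointed
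three-dimensional polyhedral cone. A point $p$ defines a facet of $C_S$ exactly
when the symmetric difference $S\triangle\{p\}$ is separable. The extreme rays
consist of the functions in $C_S$ that vanish at two points of $P$.

Let $S\subsetneq T$ be separable, and let $\ell$ be interior to $C_T$. The facet
inequalities of $C_S$ violated by $\ell$ are those of the points
$p\in T\setminus S$ for which $S\cup\{p\}$ is separable. These are the facets
visible from $\ell$, so they form a nonempty arc in the cyclic order of facets.
The arc is the whole cycle exactly when $-\ell$ is interior to $C_S$, that is,
when $(S,T)=(\emptyset,P)$. The rays shared by two facets of the arc correspond to
the spanned halfplanes $H$ with $H^-=S$ and $H^+\subseteq T$. If there are $e$
such halfplanes, then the number of these points $p$ is $e+1$, except for
$(S,T)=(\emptyset,P)$, where it is $e$.

Let $f(S)$ count the orderings of $S$ all of whose prefixes are separable subsets
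of $P$. Fix $T$, and let $F_k$ be the sum of $f(S)$ over the separable $k$-element
subsets $S$ of $T$. Then $F_0=1$ and $F_{|T|}=f(T)$. By the previous paragraph,
\[ F_{k+1}=F_k+\sum_{H^+\subseteq T,\ |H^-|=k}f(H^-)\qquad(0\le k<|T|), \]
except that the term $F_k$ is absent when $k=0$ and $T=P$. Summing over $k$ gives
\[ f(T)=1+\sum_{H^+\subseteq T}f(H^-)\quad(T\ne P),
\qquad\qquad f(P)=\sum_H f(H^-). \]
By the first identity and induction, $f(H^-)$ is the number of chains that end
with $H$. The second identity is then the assertion.
\end{proof}

Call two spanned halfplanes \emph{disjoint} if they share no point of $P$, and let
$q(P)$ count the unordered disjoint pairs. We have $H\prec G$ exactly when $H$ is
disjoint from the closed halfplane opposite to $G$. Hence there are $2q(P)$ chains
of length two, and
\begin{equation} \label{eq:pairs}
\sw(P)\ge n(n-1)+2q(P),
\end{equation}
with equality if no chain has length three.

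\paragraph{Lower bound.}
Let $x,y,z$ be consecutive vertices of $\conv P$. Consider a line $\lambda$
through two of the other $n-3$ points. Two of $x,y,z$ lie on the same side of
$\lambda$, so some edge of $\conv P$ lies strictly on one side of $\lambda$.
Choose such an edge, taking $xy$ whenever possible. The outer closed halfplane of
this edge is disjoint from the closed halfplane on the other side of $\lambda$.

Two lines could produce the same pair only if each contained the edge chosen for
the other. But if $\lambda$ contains an edge of $\conv P$, then its chosen edge is
$xy$, which lies on none of our lines. Thus $q(P)\ge\binom{n-3}{2}$, and
\eqref{eq:pairs} gives $\sw(P)\ge 2n^2-8n+12$.
\qed

\section{Upper bounds} \label{sec:main}

\subsection{Construction and first analysis} \label{subsec:first}

Let $P=\{p_1,\dots,p_n\}$, where $p_j=(-3)^{-j}(1,j)$. The orientation of
$(p_a,p_b,p_c)$ is the sign of $\det(p_a,p_b)+\det(p_b,p_c)-\det(p_a,p_c)$.
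Let $a<b<c$, and put $\beta=b-a$ and $\gamma=c-b$. After multiplication by
$3^{a+b}$, the first term is $(-1)^{a+b}\beta$. The absolute values of the other
two add up to
\[ \gamma3^{-\beta-\gamma}+(\beta+\gamma)3^{-\gamma}
\le\frac19+\frac{\beta+1}{3}<\beta . \]
So $P$ is in general position, and
\begin{equation} \label{eq:orient}
(p_a,p_b,p_c)\text{ has orientation }(-1)^{a+b}\text{ whenever }a<b<c.
\end{equation}
Call a triple $a<b<c$ \emph{alternating} if $b-a$ and $c-b$ are odd. For such a
triple and any $k>c$, the triples $(p_a,p_b,p_k)$, $(p_b,p_c,p_k)$ and
$(p_c,p_a,p_k)$ all have negative orientation. This gives the following invariant.

\begin{itemize}
\item[(I)] If $a<b<c$ is alternating and $k>c$, then $p_k$ lies inside the
triangle $p_ap_bp_c$. Hence, in a shelling sequence, $p_k$ comes neither before
all three of $p_a,p_b,p_c$ nor after all three.
\end{itemize}

\paragraph{Proof of Theorem~\ref{thm:simple}.}
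Let $\pi$ be a shelling sequence of $P$. Its \emph{simplified sequence} is the
word $w_1\cdots w_{n-1}$ in which $w_j=0$ if $p_j$ comes before $p_n$, and $w_j=1$
otherwise. A \emph{repeat} is a pair of indices $i,i+1$ with $w_i=w_{i+1}$.

Suppose that $i,i+1$ and $j,j+1$ are repeats of the same letter, where $i<j$. One
of $j,j+1$ exceeds $i+1$ and has the parity of $i$. It forms an alternating triple
with $i$ and $i+1$, contradicting (I) for $k=n$. So there are at most two repeats.
A word is determined by its first letter and its repeats, so there are at most
$2\bigl(1+(n-2)+\binom{n-2}{2}\bigr)\le n^2$ simplified sequences.

We now count the expansions of one word. Call $j<n$ \emph{free} if $j=1$ or $j$
belongs to a repeat. At most five indices are free. Let $j$ be an index that is
not free, and suppose that $j<k<n$ and $w_j=w_k=0$. Then $w_{j-1}=w_{j+1}=1$, so
$k>j+1$, and $p_k$ comes before both $p_{j-1}$ and $p_{j+1}$. By (I), it comes
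after $p_j$. Thus the nonfree points before $p_n$ appear in increasing order of
index. By symmetry, those after $p_n$ appear in decreasing order. So $\pi$ is
determined by its simplified sequence and the positions of at most five points,
and $\sh(P)\le n^2\cdot n^5$.
\qed

\subsection{Second analysis} \label{subsec:second}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The lower bound was proved in Section~\ref{sec:prelim}. For the upper bound we
apply Lemma~\ref{lem:chains} to the same set $P$, identifying $p_j$ with $j$.

Let $a<b$. By~\eqref{eq:orient}, the orientation of $(p_a,p_b,p_k)$, multiplied by
$(-1)^a$, equals $(-1)^k$ for $k<a$, equals $-(-1)^k$ for $a<k<b$, and equals
$(-1)^b$ for $k>b$. So the two halfplanes spanned by $a$ and $b$ can be labeled
$H_\sigma(a,b)$, with $\sigma\in\{\text{even},\text{odd}\}$, in such a way that
$H_\sigma(a,b)$ contains exactly the following indices:
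\begin{itemize} \itemsep 0pt
\item $a$ and $b$;
\item every $k<a$ of parity $\sigma$;
\item every $k$ with $a<k<b$ that is not of parity $\sigma$;
\item every $k>b$, provided that $b$ has parity $\sigma$.
\end{itemize}

Suppose that $H=H_\sigma(a,b)$ and $G=H_\tau(c,e)$ are disjoint, with $a<c$.
Since $a\notin G$, the index $a+1$ has parity $\tau$. As $a+1\le c$, it belongs to
$G$, and hence not to $H$. So $a+1<b$, and $a+1$ has parity $\sigma$. Thus
$\sigma=\tau$. If $a>1$, then $a-1$ lies in both halfplanes. Therefore $a=1$ and
$\sigma=\tau=\text{even}$, and $H$ contains all odd indices up to $b$.

If $b$ is even, then $H$ also contains all indices from $b$ on. This forces $e$ to
be even and less than $b$, so that $b\in G$, a contradiction. Hence $b$ is odd,
and $H^+=\{1,3,\dots,b\}$. If $c<b$, then $c$ is even, and $c+1$ lies in both
halfplanes. So $b<c<e$.

Conversely, if $b\ge3$ is odd and $b<c<e$, then $H_{\rm even}(1,b)$ and
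$H_{\rm even}(c,e)$ are disjoint. Using
$2\binom m2=\binom m2+\binom{m-1}{2}+(m-1)$ for $m\ge1$, we obtain
\[ 2q(P)=2\sum_{\substack{3\le b\le n\\ b\text{ odd}}}\binom{n-b}{2}
=\binom{n-2}{3}+\left\lfloor\frac{(n-3)^2}{4}\right\rfloor . \]

In a chain of length two, one of the two boundary lines passes through $p_1$, as
we have just seen. A chain of length three would therefore have two boundary lines
through $p_1$, whereas the boundary lines of a chain share no point of $P$. So
equality holds in~\eqref{eq:pairs}, and $\sw(P)$ has the stated value.

Finally, $\conv P$ is the triangle $p_1p_2p_3$ by (I). Kyn\v{c}l and Soukup proved
that if a planar set in general position has a triangular convex hull, then each
of its shelling sequences is a sweeping sequence~\cite[Prop.~2]{KS26}. Hence
$\sh(P)=\sw(P)$.
\qed

\paragraph{Proof of Corollary~\ref{cor:cutpaths}.}
Replace each point $(\alpha,\beta)$ of $P$ by the line $y=\alpha x-\beta$. The
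points have distinct first coordinates and no three are collinear, so the
arrangement is simple. The lines above any cell correspond to a separable subset
of $P$. Distinct cutpaths therefore give distinct sweeping sequences.
\qed

\section{Higher dimensions} \label{sec:d-dim}

Fix $d\ge2$. All implied constants in this section may depend on $d$.

\paragraph{Lower bound.}
Cover~\cite{Co67} showed that linear functions induce $\Theta(n^{2d-2})$ orderings
on $n$ generic points in $\RR^d$. Each of these is a sweeping sequence. A small
perturbation of a set in general position does not change its separable subsets,
so $\sw_d(n)=\Omega(n^{2d-2})$.

\paragraph{Nested sets.}
A set $W$ of vectors \emph{positively spans} $\RR^d$ if every vector is a
nonnegative combination of its members. Equivalently, there is no $\chi\ne0$ with
$\chi\cdot w\le0$ for all $w\in W$. Such sets take the place of alternating
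triples.

\begin{lemma} \label{lem:nested}
For any $u_1,\dots,u_n\in\RR^d$ there is a set $P=\{p_1,\dots,p_n\}$ in general
position with the following property.
\begin{itemize}
\item[{\rm(I)}$_d$] If $I\subseteq\{1,\dots,k-1\}$ and $\{u_i:i\in I\}$ positively
spans $\RR^d$, then $p_k$ is interior to $\conv\{p_i:i\in I\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $p_j=\varepsilon^ju_j$ with $\varepsilon>0$ small. For $I$ and $k$ as above,
write $u_k=\sum_{i\in I}\alpha_iu_i$ with all $\alpha_i\ge0$, and
$0=\sum_{i\in I}\beta_iu_i$ with all $\beta_i>0$. For every $t$,
\[ p_k=\sum_{i\in I}\bigl(\alpha_i\varepsilon^{k-i}+t\beta_i\varepsilon^{-i}\bigr)p_i. \]
If $\varepsilon$ is small, some $t>0$ makes these positive coefficients sum to $1$.
The points $p_i$, $i\in I$, affinely span $\RR^d$, so $p_k$ is interior to their
hull. There are finitely many pairs $(I,k)$, so one $\varepsilon$ works for all of
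them. A small perturbation preserves (I)$_d$ and puts the points in general
position.
\end{proof}

Fix a vector $\varphi\ne0$. Call a vector $w$ \emph{negative} if
$\varphi\cdot w<0$, and \emph{nonnegative} otherwise. For a set $W$ of vectors, let
\[ K(W)=\{\chi\ne0:\ \chi\cdot w\le0\text{ for every negative }w\in W\}. \]
Note that $\varphi\in K(W)$. A vector $v$ is \emph{stable for $W$} if
$\chi\cdot v$ is nonzero and has the sign of $\varphi\cdot v$ for every
$\chi\in K(W)$. Enlarging $W$ preserves stability.

Let $j<n$, and let $u_j$ be nonnegative. Its \emph{delay} $r_\varphi(j)$ is the
number of indices $k$, with $j<k\le n$, such that
\begin{itemize} \itemsep 0pt
\item $k=n$ or $u_k$ is nonnegative, and
\item $u_j$ is not stable for $\{u_1,\dots,u_{k-1}\}$.
\end{itemize}
Put $r_\varphi(j)=0$ if $u_j$ is negative, and let
\[ M=\max_{\varphi\ne0}\ \prod_{j<n}\bigl(r_\varphi(j)+1\bigr). \]

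\begin{lemma} \label{lem:encode}
The set $P$ of Lemma~\ref{lem:nested} has $O(n^{2d}M^2)$ shelling sequences.
\end{lemma}
\begin{proof}
Let $\pi$ be a shelling sequence, viewed as an ordering of the indices. Let $A$ be
the set of indices that come before $n$. By (I)$_d$, the vectors $u_j$, $j\in A$,
do not positively span $\RR^d$. So there is $\varphi\ne0$ for which they are all
nonnegative. Every $i<n$ with $u_i$ negative then comes after $n$. The signs of the
numbers $\varphi\cdot u_j$ serve as the simplified sequence. They specify a face of
an arrangement of at most $n$ hyperplanes, so there are $O(n^d)$ possibilities.
They also determine the delays.

For $j<n$ with $u_j$ nonnegative, let $a(j)$ count the indices $k\in A\cup\{n\}$
that are larger than $j$ and come before $j$. Consider such a $k$. It comes before
$j$ and before every $i<k$ with $u_i$ negative. By (I)$_d$, the corresponding
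vectors do not positively span $\RR^d$. So some $\chi\in K(\{u_1,\dots,u_{k-1}\})$
has $\chi\cdot u_j\le0$, and $u_j$ is not stable for $\{u_1,\dots,u_{k-1}\}$.
Hence $a(j)\le r_\varphi(j)$.

The signs and the numbers $a(j)$ determine the part of $\pi$ that ends with $n$.
To see this, process $j=n-1,n-2,\dots,1$. Suppose that we know the list, in the
order of $\pi$, of the members of $A\cup\{n\}$ larger than $j$. If $u_j$ is
negative, or if $a(j)$ equals the length of this list, then $j\notin A$. Otherwise
$j\in A$, and it is inserted after the first $a(j)$ entries.

So the part of $\pi$ that ends with $n$ can be chosen in $O(n^dM)$ ways. The
reverse of $\pi$ is also a shelling sequence, so the same bound holds for the part
that starts with $n$.
\end{proof}

\paragraph{Construction.}
It remains to find vectors for which $M$ is polynomial in $n$. In the plane, almost
every vector was held in place by its two neighbors. For $d\ge3$, three vectors
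cannot positively span, and earlier vectors must make up the difference. We use a
short \emph{frame}, followed by flat \emph{blocks} of doubling sizes, each built
from the block before it.

Let $L=\lceil\log_2n\rceil$ and $\delta=1/(2L)$. Index the standard basis vectors
$e_a$ by $a\in\ZZ/d\ZZ$, and define
\begin{equation} \label{eq:frame}
b_{a,0}=e_a,\qquad b_{a,t+1}=b_{a,t}+\delta\,b_{a-1,t}\qquad(0\le t<L).
\end{equation}
\emph{Column $t$} consists of the $2d$ vectors $\pm b_{a,t}$. The frame lists
columns $0,1,\dots,L$ in this order. Since
$\|b_{a,t}-e_a\|_1\le(1+\delta)^L-1<1$, the following holds.

\begin{itemize}
\item[(D)] If $\chi\ne0$ and $\chi_a$ is a coordinate of largest absolute value,
then $\chi\cdot b_{a,t}$ has the sign of $\chi_a$ for every $t$.
\end{itemize}

For $0\le i\le L$, define $2^i$ vectors by
\begin{equation} \label{eq:block}
v_{i,0}=b_{0,i},\qquad
v_{i,s+1}=v_{i,s}+\eta\,v_{i-1,\lfloor s/2\rfloor}\qquad(0\le s<2^i-1).
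\end{equation}
\emph{Block $i$} lists the vectors $(-1)^sv_{i,s}$ for $s=0,1,\dots,2^i-1$.
As $\eta\to0$, every $v_{i,s}$ tends to $b_{0,i}$. As $\varphi$ varies, only
finitely many cones $K(\text{frame})$ arise, and each meets the unit sphere in a
compact set. So we can fix $\eta>0$ small enough that the following holds for every
$\varphi$.

\begin{itemize}
\item[(F)] If $b_{0,i}$ is stable for the frame, then so is every $v_{i,s}$, and
$\varphi\cdot v_{i,s}$ has the sign of $\varphi\cdot b_{0,i}$.
\end{itemize}

Let $u_1,u_2,\dots$ be the frame followed by blocks $0,1,\dots,L$. This sequence
has at least $n$ terms. We analyze all of it, and then apply
Lemma~\ref{lem:nested} to the first $n$ terms.

\paragraph{Analysis.}
Fix $\varphi\ne0$. We use two facts about a strictly monotone sequence of reals.
First, one can mark at most one index so that the sequence has a constant nonzero
sign on each remaining interval of indices. Second, if two of its terms are both
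at least $0$, or both at most $0$, then the terms strictly between them satisfy
the corresponding strict inequality. The next proof is a discrete, cyclic version
of the argument behind Thom's lemma on the signs of a polynomial and its
derivatives; see~\cite{BCR98}.

Call $t$ \emph{regular} if $d\le t\le L-d$ and, for each $a$, the numbers
$\varphi\cdot b_{a,t'}$ with $|t'-t|\le d$ are nonzero and have the same sign.

\begin{lemma} \label{lem:frame}
All but $O(1)$ of the indices $0,\dots,L$ are regular. If $t$ is regular, then the
vectors of column $t$ are stable for the union of columns $0,\dots,t+d$.
\end{lemma}
\begin{proof}
Write $f_a(t)=\varphi\cdot b_{a,t}$. Suppose that, after $c$ indices are marked,
$f_a$ has a constant nonzero sign on each unmarked interval. By~\eqref{eq:frame},
$f_{a+1}$ is strictly monotone on each of these at most $c+1$ intervals. So $2c+1$
marks suffice for $f_{a+1}$. By (D), no marks are needed for some $a$. Going round
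the cycle, we see that fewer than $2^{d-1}$ marks suffice for each $f_a$. Every
index at distance more than $d$ from all these marks and from $0$ and $L$ is
regular. This proves the first assertion.

Now let $t$ be regular, and let $\chi\in K(W)$, where $W$ is the union of columns
$0,\dots,t+d$. Write $g_a(t')=\chi\cdot b_{a,t'}$. For $|t'-t|\le d$, one of the
two vectors $\pm b_{a,t'}$ is negative. Hence $g_a(t')$ is zero or has the sign of
$f_a(t)$. It remains to rule out $g_a(t)=0$.

By (D), some $g_a$ has no zero on $[t-d,t+d]$, and it has a constant sign there.
By~\eqref{eq:frame}, $g_{a+1}$ is strictly monotone on this interval. It does not
take both signs there, so it has no zero on $[t-d+1,t+d-1]$. Repeating the argument,
we find that $g_{a+m}$ has no zero on $[t-d+m,t+d-m]$ for $m=0,\dots,d-1$. Each of
these intervals contains $t$.
\end{proof}

Call block $i$ \emph{$c$-tame} if at most $c$ of its indices can be marked so that
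\begin{itemize} \itemsep 0pt
\item every unmarked $v_{i,s}$ is stable for the terms up to the end of block $i$,
and
\item $\varphi\cdot v_{i,s}$ has a constant sign on each unmarked interval.
\end{itemize}
Block $0$ has one term, so it is $1$-tame. If $i$ is regular, then block $i$ is
$0$-tame by Lemma~\ref{lem:frame} and (F).

\begin{lemma} \label{lem:block}
If block $i-1$ is $c$-tame, then block $i$ is $(11c+9)$-tame. Moreover, the marks
can be chosen so that, for every unmarked nonnegative term $u_j$ of block $i$, the
term $u_{j+1}$ is negative and $u_j$ is stable for $\{u_1,\dots,u_{j+1}\}$.
\end{lemma}
\begin{proof}
Let $W$ be the set of terms before block $i$. First mark $s$ whenever
$\lfloor s/2\rfloor$ is marked in block $i-1$. This uses at most $2c$ marks and
leaves at most $c+1$ intervals. Along each of them, the vectors
$v_{i-1,\lfloor s/2\rfloor}$ are stable for $W$ and have the same sign under
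$\varphi$. So by~\eqref{eq:block}, the sequence $s\mapsto\chi\cdot v_{i,s}$ is
strictly monotone on each of these intervals, for every $\chi\in K(W)$.

This applies to $\chi=\varphi$. With at most one more mark per interval, we obtain
at most $2c+2$ intervals on which $\varphi\cdot v_{i,s}$ has a constant nonzero
sign. Finally, mark the first two and the last two indices of each of these. The
total number of marks is at most $2c+(c+1)+4(2c+2)=11c+9$.

Let $s$ be unmarked, and let $u_j=(-1)^sv_{i,s}$. The indices $s-2,\dots,s+2$ lie
in one of the intervals just described. So the numbers
$\varphi\cdot u_{j-2},\dots,\varphi\cdot u_{j+2}$ are nonzero and alternate in
sign. Put $m=1$ if $u_j$ is nonnegative, and $m=2$ otherwise. Then $u_{j-m}$ and
$u_{j+m}$ are negative. Hence, for $\chi\in K(\{u_1,\dots,u_{j+m}\})$, each of
$\chi\cdot v_{i,s-m}$ and $\chi\cdot v_{i,s+m}$ is zero or has the sign of
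$\varphi\cdot v_{i,s}$. By strict monotonicity, $\chi\cdot v_{i,s}$ is nonzero and
has that sign. Thus $v_{i,s}$ and $u_j$ are stable for $\{u_1,\dots,u_{j+m}\}$,
which proves both assertions.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:d-dim}.}
Fix $\varphi\ne0$. Only $O(1)$ indices $i$ are not regular. Apply
Lemma~\ref{lem:block} along each run of consecutive such indices, starting from
block $0$ or from the preceding regular block. This marks $O(1)$ terms in all. We
now bound the delays of $u_1,\dots,u_{n-1}$.
\begin{itemize}
\item There are $O(1)$ terms that are marked or lie in a nonregular column. Each
has delay less than $n$.
\item There are at most $2d(L+1)$ terms in regular columns. By
Lemma~\ref{lem:frame}, each has delay less than $2d(d+1)$.
\item The terms of regular blocks are stable for the frame, so they have delay $0$.
\item By Lemma~\ref{lem:block}, an unmarked term $u_j$ of any other block has delay
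$0$, unless $j=n-1$, when its delay is at most $1$.
\end{itemize}
Since $L=\lceil\log_2n\rceil$, it follows that
\[ M\le n^{O(1)}\cdot\bigl(2d(d+1)\bigr)^{2d(L+1)}\cdot2=n^{O(1)}. \]
Lemma~\ref{lem:encode} now gives $\sh_d(n)\le n^{c_d}$ for a suitable constant
$c_d$.
\qed

\paragraph{Proof of Corollary~\ref{cor:d-dim}.}
Let $P$ be the set just constructed, and take the zonotope generated by the vectors
$(1,p)$, $p\in P$. Its vertices are the sums $\sum_{p\in S}(1,p)$ over the
separable sets $S$. Its edges join the pairs of separable sets that differ in one
point. So the paths from the lowest to the highest vertex along which the first
coordinate increases correspond to the sweeping sequences of $P$.
\qed

\section{Concluding remarks} \label{sec:remarks}

Every set of $n$ points in general position in $\RR^d$ has $\Omega((d+1)^n)$
peeling sequences~\cite{DT22}. Theorem~\ref{thm:d-dim} shows that, in every
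dimension, the minimum drops from exponential to polynomial once the reversed
sequence is required to be a peeling sequence too.

We have not determined the degree of the polynomial. In the plane it lies between
$2$ and $3$. In our set, the whole cubic term comes from halfplanes whose boundary
passes through $p_1$. Deleting this point does not help, since $p_2$ then takes
over its role. By Lemma~\ref{lem:chains}, a better lower bound amounts to finding
more chains of spanned halfplanes in an arbitrary set.

\begin{problem} \label{problem:cubic}
Is $\sw(n)=\Theta(n^3)$? In higher dimensions, can one take $c_d=O(d)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKS94}
L.~J. Billera, M.~M. Kapranov, and B.~Sturmfels,
Cellular strings on polytopes,
\emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 549--555.

\bibitem{BCR98}
J.~Bochnak, M.~Coste, and M.-F. Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

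\bibitem{Co67}
T.~M. Cover,
The number of linearly inducible orderings of points in $d$-space,
\emph{SIAM J. Appl. Math.} \textbf{15} (1967), 434--439.

\bibitem{Du22}
A.~Dumitrescu,
Peeling sequences,
\emph{Mathematics} \textbf{10} (2022), 4287.

\bibitem{DT22}
A.~Dumitrescu and G.~T\'oth,
Peeling sequences, arXiv:2211.05968.

\bibitem{FV11}
S.~Felsner and P.~Valtr,
Coding and counting arrangements of pseudolines,
\emph{Discrete Comput. Geom.} \textbf{46} (2011), 405--416.

\bibitem{HJM26}
A.~Hisatsuga, G.~Johnston, and R.~Miyazaki,
A base-$8$ upper bound for planar peeling sequences, arXiv:2609.13122.

\bibitem{Kn92}
D.~E. Knuth,
\emph{Axioms and Hulls}, Lecture Notes in Computer Science 606, Springer, 1992.

\bibitem{KS26}
J.~Kyn\v{c}l and J.~Soukup,
Sweeping and shelling sequences of point sets, arXiv:2612.07909.

\bibitem{PP24}
A.~Padrol and E.~Philippe,
Sweeps, polytopes, oriented matroids, and allowable graphs of permutations,
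\emph{Combinatorica} \textbf{44} (2024), 63--123.

\bibitem{Si26}
D.~G. Simon,
Peeling sequences: a directional method for the three-block construction,
arXiv:2609.19540.

\end{thebibliography}

\end{document}
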